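\documentclass[reqno]{amsart}

\usepackage{microtype}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\intr}{int}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\title[The leading constant for the layer number]
  {The leading constant for the layer number of high-dimensional grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yan recently proved that, for fixed $d$, repeated deletion of convex-hull
vertices empties the grid $\{1,\ldots,n\}^d$ in $\Theta(n^{2d/(d+1)})$ rounds.
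We find the leading constant in high dimension.  The number of rounds is
$(2e/\pi+o(1))\,n^{2d/(d+1)}$, where first $n\to\infty$ and then $d\to\infty$.
More generally, for the lattice points of any convex body, the number of layers
and their shapes are given asymptotically by the Cheng--Yau potential of the
body.  The upper bound comes from a randomly tilted quadratic function.  The
lower bound combines a superexponential estimate for holes in random lattices
with a Minkowski summand that is flat in every exceptional direction.  We also
determine the layer number of the grid up to absolute constants for all $n\ge3$
and $d\ge1$, and we show that the Calder--Smart constant for random points is
asymptotic to $4\pi e/d$.
\end{abstract}

\maketitle

\section{Introduction}

A finite set $X\subset\R^d$ is \emph{peeled} by discarding the vertices of its
convex hull and then treating what is left in the same way.  We write $X_i$ for
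the set left after $i$ rounds.  The \emph{layer number} $\tau(X)$ is the first
index with $X_i=\varnothing$.  The basic example is the grid
$[n]^d=\{1,\ldots,n\}^d$.

Har-Peled and Lidick\'y \cite{HL} found that $\tau([n]^2)=\Theta(n^{4/3})$.
Ambrus, Hsu, Peng, and Yan \cite{AHPY} obtained the lower bound
$\Omega_d(n^{2d/(d+1)})$ and conjectured that it is tight.  After the upper
bounds $O_d(n^2)$ of Ambrus, Nielsen, and Wilson \cite{ANW} and $dn^2/4+1$ of
Dillon and Varadarajan \cite{DV}, Yan \cite{Yan} proved the conjecture.  This
settles the order of growth for fixed $d$, but not the leading constant.  The
bounds of \cite{Yan} involve the constants of Andrews and of B\'ar\'any and
Larman, and the upper one carries a further factor $d!\,3^d$.

In the plane, Eppstein, Har-Peled, and Nivasch \cite{EHN} conjectured that a
fine grid peels according to the affine curve-shortening flow, at a definite
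rate.  Rote, R\"uber, and Saghafian \cite{RRS} proved this for parabolas with a
vertical axis and computed the rate.  For random points, Calder and Smart
\cite{CS} proved a limit theorem in every dimension and asked for the value of
its constant.  To our knowledge, no constant of this kind has been evaluated for
$d\ge3$, even asymptotically.  We show that the constant for the grid has an
explicit limit as the dimension grows.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $d_0$ such that, for every $d\ge d_0$ and all
$n\ge n_0(d,\eps)$,
\[
  \Bigl(\frac{2e}{\pi}-\eps\Bigr)n^{2d/(d+1)}
  \le\tau([n]^d)\le
  \Bigl(\frac{2e}{\pi}+\eps\Bigr)n^{2d/(d+1)}.
\]
\end{theorem}

This is a case of a formula for all convex bodies $K\subset\R^d$.  Let $F$ be a
smooth function on $\intr K$ with positive definite Hessian that tends to
$+\infty$ at the boundary.  Put $|v|_x=\ip{D^2F(x)v}{v}^{1/2}$, and let
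$\lambda(x)$ be the norm of $\nabla F(x)$ dual to $|\cdot|_x$.  We call $F$ a
\emph{Cheng--Yau barrier} for $K$ if, at every $x$,
\begin{equation}\label{eq:barrier}
  |D^3F(x)[v,v,v]|\le2|v|_x^3,\qquad
  \lambda^2\le d+1,\qquad
  \frac{e^{2F}}{d+1}\le\det D^2F\le e^{2F}.
\end{equation}
Every convex body has one, obtained from the Cheng--Yau equation on the cone
over it (Lemma~\ref{lem:barrier}).  Define
\[
  \vartheta(s)=2\pi e\cdot e^{-2s/(d+1)},\qquad
  T=\vartheta(\min F),\qquad
  K_t=\{x:\vartheta(F(x))\ge t\}.
\]

\begin{theorem}\label{thm:body}
For every $\eps\in(0,1)$ there is $d_0$ with the following property.  Let
$d\ge d_0$, let $K\subset\R^d$ be a convex body with a Cheng--Yau barrier $F$,
and let $t\in[\eps T,T]$.  For all sufficiently large $n$, the set
$X=K\cap n^{-1}\Z^d$ satisfies
\[
  (1-\eps)\,T\,n^{2d/(d+1)}\le\tau(X)\le(1+\eps)\,T\,n^{2d/(d+1)}.
\]
For $i=\lfloor tn^{2d/(d+1)}\rfloor$, the set $X_i$ lies in $K_{(1-\eps)t}$ and
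contains every point of $n^{-1}\Z^d$ in some translate of
$(1-\eps)K_{(1+\eps)t}$.  The ratio $T/\Vol(K)^{2/(d+1)}$ lies between two
positive absolute constants.
\end{theorem}

The unit ball and the standard simplex, with barycentric coordinates $x_j$, have
the barriers $-\frac{d+1}2\log(1-|x|^2)+\frac12\log(2(d+1)^d)$ and
$-\sum_{j=0}^d\log x_j$.  So, in the same iterated limit, a set of $N$ lattice
points has $(\gamma+o(1))N^{2/(d+1)}$ layers, with $\gamma=1$ for a ball,
$\gamma=2e/\pi$ for a cube, and $\gamma=2\pi/e$ for a simplex.  We do not obtain
the exact constant in any fixed dimension, and we do not estimate $n_0$.  Some
lower bound on $n$ is necessary, as the next result shows.  It gives the order
of magnitude for all $n$ and $d$ at once.

\begin{theorem}\label{thm:uniform}
For all $n\ge3$ and $d\ge1$, with absolute implied constants,
\[
  \tau([n]^d)\asymp
  \begin{cases}
    dn^2\Bigl(1+\dfrac{\log_2n}{\log_2(2d/\log_2n)}\Bigr)^{-1},& n\le2^d,\\[2ex]
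    n^{2d/(d+1)},& n\ge2^d.
  \end{cases}
\]
\end{theorem}

Thus the bound of \cite{DV} has the right order when $n$ is polynomial in $d$,
while Yan's order of growth holds with absolute constants once $n$ is exponential
in $d$.

Finally, let $\kappa_d$ be the volume of the unit ball.  By \cite{CS}, the layer
number of $N$ independent uniform points in a ball is almost surely asymptotic
to $\gamma_dN^{2/(d+1)}$.  Here
$\gamma_d=\frac{d+1}{2d}\kappa_d^{-2/(d+1)}\alpha_d$, and $\alpha_d$ is the
constant sought in \cite[Problem~1.4]{CS}.

\begin{theorem}\label{thm:random}
We have $\gamma_d=1+O(\log d/d)$.  Equivalently,
$\alpha_d=(1+O(\log d/d))\,4\pi e/d$.
\end{theorem}

In high dimension, then, lattice points and random points in a ball peel at the
same rate to first order.

We now describe the proof of Theorem~\ref{thm:body}.  A point $x$ survives a
round if $x\pm v$ are both present for some $v\ne0$.  Passing from $x$ to
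$x\pm v$ raises $F$ by about $\frac12|v|_x^2+|\ip{\nabla F(x)}{v}|$, so the
useful vectors $v$ fill a flat cylinder.  The function $\vartheta$ is what one
gets by assuming that this cylinder contains a lattice vector exactly when its
volume exceeds the covolume of the lattice.  The work lies in showing that the
exceptional points do not matter.

For the upper bound we follow the maximum of a quadratic function with a random
linear term.  This randomizes the farthest-point argument of \cite{DV}, in the
manner of the winner-gap estimates of Beier and V\"ocking \cite{BV}.  For the
lower bound, Minkowski's theorem alone loses a factor $2^d$ in volume, and hence
a factor $4$ in the layer number.  We show instead that the normal directions in
which the cylinder is empty have relative measure below $R^{-d}$ for every fixed
$R$.  We then add to each sublevel set of $F$ one small convex body that is very
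flat in all these directions.  The idea of adding a fixed Minkowski summand is
taken from \cite{Yan}, where it serves the upper bound.

\section{Preliminaries and notation}\label{sec:prelim}

Peeling commutes with invertible affine maps, and $Y\subset X$ implies
$Y_i\subset X_i$.  Lower bounds will come from the following observation.
\begin{equation}\label{eq:midpoint}
  \text{If $x,x\pm v\in X_i$ and $v\ne0$, then $x\in X_{i+1}$.}
\end{equation}

For a convex body $A$, let $h_A$, $S_A$, and $A^\circ$ be its support function,
surface area measure, and polar.  We use these facts from \cite{Schneider}.
\begin{itemize}
\item $S_{A+B}\ge S_B$.  Also, $\int h_B\,dS_A\le d\Vol(B)$ if $A\subset B$.
\item Let $x\in\intr A$ and let $D\subset S^{d-1}$ be compact.  The segments
joining $x$ to the boundary points of $A$ with an outer normal in $D$ fill a set
of volume $\frac1d\int_Dh_{A-x}\,dS_A$.
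\item An invertible linear map transforms all surface area measures by the same
rule, so it preserves inequalities between them.
\item (Aleksandrov's lemma.)  If $f\ge0$ is continuous on $S^{d-1}$, the body
cut out by the inequalities $\ip ux\le h_A(u)-tf(u)$ has volume
$\Vol(A)-t\int f\,dS_A+o(t)$ as $t\downarrow0$.
\end{itemize}
The next statement combines the Blaschke--Santal\'o and Rogers--Shephard
inequalities \cite{Schneider} with that of Bourgain and Milman \cite{BM}.

\begin{proposition}\label{prop:polar}
There is an absolute constant $c_0>0$ such that every convex body
$C\subset\R^d$ satisfies, for some $c\in\intr C$,
\[
  \Vol((C-c)^\circ)\le\frac{\kappa_d^2}{\Vol(C)},\qquad
  \Vol((C-C)^\circ)\ge\frac{c_0^d\kappa_d^2}{\Vol(C)}.
\]
\end{proposition}

\begin{proposition}[Brascamp--Lieb, in the form of Ball \cite{Ball}]\label{prop:BL}
Let $u_i\in\R^r$ be unit vectors and let $c_i>0$, with
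$\sum c_iu_iu_i^{\mathsf T}=I$.  For integrable $f_i\colon\R^d\to[0,\infty)$,
\[
  \int_{\R^{d\times r}}\prod_if_i(xu_i)^{c_i}\,dx\le\prod_i\Bigl(\int f_i\Bigr)^{c_i}.
\]
\end{proposition}

Ball's statement is the case $d=1$; apply it to the rows of $x$ one at a time.
A \emph{random lattice} $\Gamma$ is one drawn from the invariant probability
measure on $SL_d(\R)/SL_d(\Z)$.

\begin{proposition}[Siegel, Rogers \cite{Rogers}]\label{prop:rogers}
Let $1\le r<d$, and let $f\ge0$ be a Borel function on $(\R^d)^r$.  The expected
sum of $f$ over the linearly independent $r$-tuples in $\Gamma$ equals $\int f$.
\end{proposition}

\begin{proposition}[Equidistribution of horospheres {\cite[Section~5]{MS}}]\label{prop:equi}
Let $d\ge2$, and let $\xi\in\R^{d-1}$ have an absolutely continuous law.  As
$\nu\to\infty$, the lattice
\[
  \Gamma(\xi,\nu)=\bigl\{\bigl(\nu^{-1}w,\ \nu^{d-1}(m+\ip\xi w)\bigr):
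  w\in\Z^{d-1},\ m\in\Z\bigr\}
\]
converges in distribution to a random lattice.
\end{proposition}

\begin{proposition}[Cheng--Yau \cite{CY}, Hildebrand \cite{Hildebrand}; see also \cite{Fox}]\label{prop:CY}
On every open convex cone in $\R^{d+1}$ that contains no line there is a smooth
convex solution of $\det D^2\Phi=e^{2\Phi}$ tending to $+\infty$ at the boundary.
It satisfies $\Phi(tx)=\Phi(x)-(d+1)\log t$ and the first inequality
in~\eqref{eq:barrier}.
\end{proposition}

The first two conditions in \eqref{eq:barrier} say that $F$ is a self-concordant
barrier.  Put $\omega(r)=r-\log(1+r)$.  By \cite[Sections~4.1--4.2]{Nesterov},
for $x,y\in\intr K$,
\begin{gather}
  F(y)\ge F(x)+\ip{\nabla F(x)}{y-x}+\omega(|y-x|_x),\label{eq:lowerF}\\
  \ip{\nabla F(x)}{y-x}\le d+1.\label{eq:semibounded}
\end{gather}
Moreover, if $|v|_x=r<1$, then $x+v\in\intr K$ and
\begin{equation}\label{eq:dikin}
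  (1-r)|\cdot|_x\le|\cdot|_{x+v}\le(1-r)^{-1}|\cdot|_x.
\end{equation}

Let $F$ take its minimum $F_*$ at $x_*$, and write
\[
  A_s=\{F\le s\},\qquad b(s)=\frac{d}{\vartheta(s)},\qquad
  \Lambda=n^{-1}\Z^d,\qquad \delta=n^{-2d/(d+1)}.
\]
Then $\delta^{(d+1)/2}=n^{-d}$.  Stirling's formula gives, with absolute
constants,
\begin{equation}\label{eq:stirling}
  \kappa_d\,b(s)^{(d+1)/2}\asymp e^s.
\end{equation}
In Sections~\ref{sec:upper} and~\ref{sec:lower} we first fix
$\eps\in(0,1/100]$, then $d\ge d_0(\eps)$, and then $K$ and $F$.  The real
parameter $n$ tends to infinity last.  The symbol $o(1)$ refers to this limit and
is uniform over the points of any fixed set $A_s$.

\section{Barriers, random lattices, and Minkowski summands}\label{sec:lemmas}

\begin{lemma}[Existence and size of barriers]\label{lem:barrier}
Every convex body has a Cheng--Yau barrier.  For every such barrier,
$T\asymp\Vol(K)^{2/(d+1)}$ with absolute constants, and $\lambda(x)\ge1/2$
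whenever $F(x)\ge F_*+1/2$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:CY} to the cone over $\intr K\times\{1\}$ and put
$F(x)=\Phi(x,1)$.  By homogeneity, $(x,1)$ and $\nabla\Phi(x,1)$ have norm and
dual norm $\sqrt{d+1}$ with respect to $D^2\Phi(x,1)$.  The first two conditions
in \eqref{eq:barrier} therefore pass to $F$.  By the cofactor formula,
$\det D^2F=a^2e^{2F}$, where $a$ is the dual norm of the last coordinate
function.  That function equals $1$ at $(x,1)$, so $a\ge(d+1)^{-1/2}$.  It is
positive on the open unit ball about $(x,1)$, which lies in the cone, so
$a\le1$.

Let $q\in d(K-K)^\circ$.  The minimizer $x$ of $F-\ip q\cdot$ satisfies
$\nabla F(x)=q$ and $F(x)\le F_*+d$.  The Jacobian of $\nabla F$ is at most
$e^{2F}$, so
\[
  d^d\Vol((K-K)^\circ)\le e^{2F_*+2d}\Vol(K).
\]
Next let $c$ be the point given by Proposition~\ref{prop:polar} for $K$.  If
$x\in\frac12(c+K)$, then $x+\frac12(K-c)\subset K$, and \eqref{eq:semibounded}
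gives $\nabla F(x)\in(2d+2)(K-c)^\circ$.  As $\nabla F$ is injective,
\[
  2^{-d}\Vol(K)\,\frac{e^{2F_*}}{d+1}\le(2d+2)^d\Vol((K-c)^\circ).
\]
Proposition~\ref{prop:polar} and $4^d\le d^d\kappa_d^2\le(2\pi e)^d$ now show
that $e^{-F_*}/\Vol(K)$ lies between $C^{-d}$ and $C^d$, with $C$ absolute.

Finally, if $\lambda=\lambda(x)<1/2$, then \eqref{eq:lowerF} gives
$F_*\ge F(x)+\min_{r\ge0}(\omega(r)-\lambda r)\ge F(x)-\lambda^2$.
\end{proof}

Call a random vector $z$ \emph{$\sigma$-diffuse} if the following holds for every
direction and every $t>0$: a Borel set that meets each line of that direction in
a set of diameter at most $t$ has probability at most $t/\sigma$.  A Gaussian
vector with covariance $\sigma^2I$ is $\sigma$-diffuse.  So is a uniform point of
a ball of radius $d\sigma$, because $\kappa_{d-1}\le d\kappa_d$.

\begin{lemma}[Random tilt]\label{lem:tilt}
Let $Y$ be a finite subset of a translate of a lattice $\Gamma$, with
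$Y_1\ne\varnothing$.  Let $\Psi$ be a convex function on $\R^d$ with
$D^2\Psi=\gamma I$ on an open convex set $O$, where $\gamma>0$.  Let $z$ be
$\sigma$-diffuse, and put
\[
  G_z=\Psi+\ip z\cdot,\qquad M=\max_YG_z,\qquad M'=\max_{Y_1}G_z.
\]
Suppose that $\{x\in Y:G_z(x)\ge M'\}\subset O$ for every value of $z$.  Then,
for $k>0$,
\[
  \Prob(M-M'<k)\le\frac k\sigma\sum_{v\in\Gamma,\ 0<\gamma|v|^2<2k}\frac1{|v|}.
\]
\end{lemma}

\begin{proof}
Order $Y_1$, let $x=x(z)$ be the first maximizer of $G_z$ on it, and put
$u(z)=\nabla G_z(x)$.  Since $x$ is a convex combination of other points of $Y$,
some $v\in\Gamma\setminus\{0\}$ has $x+v\in Y$ and $\ip{u(z)}v\ge0$.  Convexity
gives $G_z(x+v)\ge M'$.  Hence $x$ and $x+v$ lie in $O$, and
\[
  M-M'\ge\ip{u(z)}v+\tfrac\gamma2|v|^2.
\]
If $M-M'<k$, it follows that $\gamma|v|^2<2k$ and $0\le\ip{u(z)}v<k$.

Now fix $v$, and let $z'=z+tv$ with $t>0$.  Adding the two inequalities that
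express the optimality of $x(z)$ and $x(z')$ gives $\ip v{x(z')-x(z)}\ge0$.  As
$u(z')-u(z)=z'-z+\gamma(x(z')-x(z))$, we get
\[
  \ip{u(z')-u(z)}v\ge|z'-z|\,|v|.
\]
So the event $0\le\ip{u(z)}v<k$ meets each line parallel to $v$ in a set of
diameter at most $k/|v|$.  Sum over $v$.
\end{proof}

A second-moment computation bounds the probability in the next lemma by
$O(a^{-d})$, which is too weak for us.  We use the higher moments of Rogers
\cite{Rogers}, and estimate their terms as Ball \cite{Ball} estimated sections of
the cube.

\begin{lemma}[Holes in a random lattice]\label{lem:holes}
For all $a>1$ and $R>1$ there is $d_0$ such that, if $d\ge d_0$ and
$Z\subset\R^d$ is a Borel set of volume at least $a^d$, then a random lattice
satisfies $\Prob(\Gamma\cap Z\subset\{0\})\le R^{-d}$.
\end{lemma}

\begin{proof}
We may assume that $0\notin Z$ and that $V=\Vol(Z)=a^d$.  Let
$N=|\Gamma\cap Z|$.  Choose an integer $\nu_0$ with $a^{\nu_0}\ge2R$ and an even
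integer $m\ge\nu_0+4e^{\nu_0}R^2$.  Assume $d\ge2^m+2$.

Let $j\le m$, and let $U\subset\R^j$ be a rational subspace of dimension
$r\ge1$.  Let $B$ be an $r\times j$ matrix, with columns $B_i$, whose rows form a
basis of $U\cap\Z^j$.  Regard a $j$-tuple of vectors of $\Gamma$ as a $d\times j$
matrix.  Its row space is rational.  It equals $U$ exactly when the matrix is
$xB$, where the $r$ columns of $x$ are linearly independent vectors of $\Gamma$.
By Proposition~\ref{prop:rogers},
\[
  \E N^j=\sum_UI(U),\qquad
  I(U)=\int_{\R^{d\times r}}\prod_{i=1}^j\mathbf 1_Z(xB_i)\,dx.
\]
Let $\Delta$ be the largest absolute value of an $r\times r$ minor of $B$, and
let $H^2=\det BB^{\mathsf T}$, the sum of the squares of these minors.  We claim
that
\begin{equation}\label{eq:IU}
  I(U)\le V^r\Delta^{-d}
  \qquad\text{and}\qquad
  I(U)\le V^re^{(j-r)d/2}H^{-d}.
\end{equation}
For the first bound, keep only the $r$ factors belonging to a largest minor.  For
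the second, write the orthogonal projection of $e_i$ onto $U$ as
$\sqrt{c_i}\,u_i$ with $|u_i|=1$.  If some $c_i=0$, then $I(U)=0$.  Otherwise,
$\sum c_iu_iu_i^{\mathsf T}$ is the identity of $U$ and $\sum c_i=r$.  In
orthonormal coordinates on $U$, Proposition~\ref{prop:BL} with
$f_i(y)=\mathbf 1_Z(\sqrt{c_i}\,y)$ gives
\[
  H^dI(U)\le\prod_i\bigl(Vc_i^{-d/2}\bigr)^{c_i}
  \le V^r\prod_ie^{(1-c_i)d/2},
\]
as claimed.  The minors determine $U$, so at most $(2t+1)^{2^m}$ subspaces of a
given dimension have $\Delta\le t$.  In particular, all these sums converge.

Call $U$ \emph{reduced} if it contains no coordinate vector.  Every $U$ splits
uniquely as $\R^J\oplus U'$, where $J=\{i:e_i\in U\}$ and $U'$ is a reduced
subspace in the other coordinates.  Then $I(U)=V^{|J|}I(U')$.  Here
$I(\{0\})=0$, unless no coordinates are left, in which case it is $1$.  Hence
$\E N^j=\sum_l\binom jlV^{j-l}\Sigma_l$, where $\Sigma_l$ is the sum of $I$ over
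the reduced subspaces of $\R^l$.  The numbers $\E(N-V)^l$ satisfy the same
triangular system, so $\Sigma_m=\E(N-V)^m$.  By Markov's inequality,
\[
  \Prob(N=0)\le\sum_{U\subset\R^m\text{ reduced}}V^{-m}I(U).
\]

By the first bound in \eqref{eq:IU}, the terms with $\Delta\ge2R$ sum to at most
$C(2R)^{-d}$, with $C$ independent of $d$.  The number of other terms is also
independent of $d$.  Each of them with $m-r\ge\nu_0$ is at most
$V^{-\nu_0}\le(2R)^{-d}$.  Suppose finally that $m-r<\nu_0$, and fix $r$
independent columns of $B$.  Since $U$ is reduced, deleting one column of $B$
does not lower its rank.  So each of the $r$ columns can be exchanged for a new
one, and $B$ has at least $r+1$ nonzero minors.  Thus
$H^2\ge r+1\ge4e^{\nu_0}R^2$, and the second bound in \eqref{eq:IU} shows that
this term too is at most $(2R)^{-d}$.  Altogether
$\Prob(N=0)\le C'(2R)^{-d}$, which is at most $R^{-d}$ for large $d$.
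\end{proof}

\begin{lemma}[A flat summand]\label{lem:summand}
Let $A$ be a convex body, and let $\mu$ be a finite even measure on $S^{d-1}$
with $\int h_A\,d\mu<\Vol(A)$.  Then there is a convex body $L\subset A$ with
$S_L\ge\mu$.
\end{lemma}

\begin{proof}
Let $L$ maximize $\Vol(L)-\int h_L\,d\mu$ among the nonempty compact convex
subsets of $A$.  The maximum is positive, and $\int h_L\,d\mu\ge0$ because $\mu$
is even.  So $L$ has interior points.  Let $f\ge0$ be continuous.  The body cut
out by $\ip ux\le h_L(u)-tf(u)$ is a competitor for small $t>0$, and its support
function is at most $h_L-tf$.  Maximality and Aleksandrov's lemma give
$\int f\,dS_L\ge\int f\,d\mu$.
\end{proof}

\section{The upper bound}\label{sec:upper}

Throughout this section, $\eta=\eps^4$ and $s_1>F_*$ is fixed.

\begin{lemma}[Local speed]\label{lem:speed}
The following holds for all large $n$.  Let $y\in A_{s_1}$, and let
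$X\subset A_{F(y)+\eta}$ lie in a translate of $\Lambda$.  If $y\in\conv X_i$,
then
\[
  i\delta\le(1+6\eps)\frac{2\eta}{b(F(y))}.
\]
\end{lemma}

\begin{proof}
Choose affine coordinates in which $y=0$ and $D^2F(y)=I$.  By
\eqref{eq:barrier}, the lattice now has covolume at least
$n^{-d}e^{F(y)}/\sqrt{d+1}$.  Define $\rho$ by $\rho(0)=0$ and
$\rho'(t)=(1-2\eps)\min(t,\eps)$.  Since
$\omega'(t)\ge(1-\eps)\min(t,\eps)$, we have
$\omega(t)-\rho(t)\ge\frac\eps2t\min(t,\eps)$.  Let $z$ be uniform in the ball of
radius $\eta$, and put
\[
  G_z(x)=\ip{\nabla F(y)+z}x+\rho(|x|),\qquad M_j=\max_{X_j}G_z.
\]
For $x\in X$, \eqref{eq:lowerF} gives
\[
  G_z(x)\le\eta+\eta|x|-\tfrac\eps2|x|\min(|x|,\eps).
\]
If $|x|\ge\eps/2$, the right side is at most $\eps^4-\eps^3/10<0$.  Otherwise it
is at most $(1+\eps)\eta$.  So $M_0\le(1+\eps)\eta$.  Also, $G_z$ is convex and
$G_z(y)=0$, so $M_j\ge0$ for $j\le i$.

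Lemma~\ref{lem:tilt} therefore applies to $X_j$ for every $j<i$, with
$O=\{|x|<\eps\}$, $\gamma=1-2\eps$, and $\sigma=\eta/d$.  Put
$r^2=(1-\eps)b(F(y))\delta$ and $k=\gamma r^2/2$.  Since $rn\to\infty$, the sum
of $1/|v|$ over the lattice vectors with $0<|v|<r$ is
$(1+o(1))\frac d{d-1}\kappa_dr^{d-1}$ divided by the covolume.  Hence
\[
  \Prob(M_j-M_{j+1}<k)
  \le\frac{2d\sqrt{d+1}}\eta\,(1-\eps)^{(d+1)/2}\,
  \kappa_d\,b(F(y))^{(d+1)/2}e^{-F(y)}.
\]
By \eqref{eq:stirling}, this is at most $\eps$ when $d\ge d_0(\eps)$.  Taking
expectations and summing over $j<i$ gives $i(1-\eps)k\le(1+\eps)\eta$, which
implies the assertion.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $F_*\le s\le s_1$.  For all large $n$, every $X\subset A_{s_1}$ that lies in
a translate of $\Lambda$ satisfies $X_i\subset\{F<s\}$ whenever
$i\delta\ge(1+7\eps)\vartheta(s)$.
\end{theorem}

\begin{proof}
Put $\sigma_j=s+j\eta$.  Suppose that the current set lies in
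$A_{\sigma_{j+1}}$.  By Lemma~\ref{lem:speed}, used with $s_1+\eta$ in place of
$s_1$, all its points with $F\ge\sigma_j$ are gone after at most
$1+(1+6\eps)2\eta/(b(\sigma_j)\delta)$ further rounds.  We apply this for
decreasing $j$, a number of times that does not depend on $n$.  The total number
of rounds, multiplied by $\delta$, is at most
\[
  \frac{(1+6\eps)\,2\eta\,\vartheta(s)}{d\,(1-e^{-2\eta/(d+1)})}+o(1).
\]
This is less than $(1+7\eps)\vartheta(s)$ for $d\ge d_0(\eps)$ and large $n$.
\end{proof}

\section{The lower bound}\label{sec:lower}

Consider the levels
\[
  s_j=F_*+\tfrac12+j\eps^2,\qquad
  0\le j\le J=\lceil(d+1)\eps^{-2}\log(1/\eps)\rceil,
\]
and put $b_j=(1+\eps)b(s_j)$ and $S_j=S_{A_{s_j}}$.  Call $y\in\partial A_{s_j}$
\emph{good} if some $v\in\Lambda\setminus\{0\}$ satisfies
\[
  |v|_y^2<b_j\delta,\qquad|\ip{\nabla F(y)}v|<\eps b_j\delta.
\]
Let $B_j\subset S^{d-1}$ be the closed set of outer normals at the points that
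are not good.  It depends on $n$.

\begin{lemma}[Exceptional normals are rare]\label{lem:rare}
Let $R>1$ and $d\ge d_0(\eps,R)$.  For every $j$,
\[
  \limsup_{n\to\infty}\int_{B_j}h_{K-K}\,dS_j\le R^{-d}d(d+1)\Vol(K).
\]
\end{lemma}

\begin{proof}
Fix a point $y_0\in\partial A_{s_j}$.  After permuting the coordinates, we can
write $\nabla F(y)=p(y)\,(\xi(y),1)$ near $y_0$, with $p(y)\ne0$.  Since
$\partial A_{s_j}$ has positive curvature, $\xi$ is a local coordinate on it.
Take $\nu=n^{1/(d+1)}$.  The points $(w',m')$ of $\Gamma(\xi,\nu)$ correspond to
the vectors
\[
  v=\sqrt\delta\,(w',-\ip\xi{w'})+\delta m'e_d
\]
of $\Lambda$, and $\ip{\nabla F(y)}v=\delta p\,m'$.  The cylinder
\[
  Z(y)=\{(w',m'):|(w',-\ip\xi{w'})|_y^2<b_j,\ |pm'|<\eps b_j\}
\]
has volume
\[
  \frac{2\eps\kappa_{d-1}b_j^{(d+1)/2}}{\lambda(y)\sqrt{\det D^2F(y)}}
  \ge2(1+\eps/3)^d
\]
for large $d$, by \eqref{eq:barrier} and \eqref{eq:stirling}.  Choose an open set
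$Z$ of half this volume whose closure lies in $Z(y_0)$.  For $y$ in a small
neighborhood of $y_0$ and $n$ large, $y$ is good as soon as $\Gamma(\xi(y),\nu)$
has a nonzero point in $Z$.

The lattices with no such point form a closed set.  By
Proposition~\ref{prop:equi} and Lemma~\ref{lem:holes}, the points that are not
good have asymptotic proportion at most $R^{-d}$ for every finite absolutely
continuous measure on this neighborhood.  Finitely many such neighborhoods cover
$\partial A_{s_j}$, so the upper limit is at most $R^{-d}\int h_{K-K}\,dS_j$.  If
we place the origin at the centroid of $K$, then $K-K\subset(d+1)K$, and the last
integral is at most $d(d+1)\Vol(K)$.
\end{proof}

Let $\Theta=C_1\eps^{-4}$, where the absolute constant $C_1\ge1$ is fixed at the
end of the next proof.  Let $\mu$ be the sum of $\Theta^d\sum_jS_j|_{B_j}$ and
its reflection in the origin.  Lemma~\ref{lem:rare} with $R=2\Theta/\eps$ gives,
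for $d\ge d_0(\eps)$ and large $n$,
\[
  \int h_{\eps K}\,d\mu
  \le2\eps(J+1)d(d+1)\,(\eps/2)^d\Vol(K)<\Vol(\eps K).
\]
By Lemma~\ref{lem:summand}, there is a convex body $L$, depending on $n$, such
that
\begin{equation}\label{eq:L}
  L\subset\eps K,\qquad
  S_L\ge\Theta^dS_j\quad\text{on }B_j\quad(0\le j\le J).
\end{equation}

After $L$ is added, every boundary point is the midpoint of a suitable lattice
segment.  The second case of the proof is a version of the familiar bound for
sections of a convex function with large Monge--Amp\`ere measure.

\begin{lemma}[One round]\label{lem:step}
The following holds for all large $n$.  Let $0\le j\le J$ and
$s_j\le s\le s_j+\eps^2$, and put $k=(\frac12+10\eps)b_j\delta$.  For every
$x\in\partial(A_s+L)$ there is $v\in\Lambda\setminus\{0\}$ with
$x\pm v\in A_{s+k}+L$.
\end{lemma}

\begin{proof}
Write $x=y+\ell$, where $y\in\partial A_s$ and $\ell\in\partial L$ have a common
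outer normal.  Let $y_0\in\partial A_{s_j}$ have the same normal.  Choose linear
coordinates in which $D^2F(y_0)=I$ and this normal is $e_d$.  The lattice now has
covolume at most $n^{-d}e^{s_j}$.  Write $\nabla F(y_0)=\lambda_0e_d$ and
$\nabla F(y)=\lambda_1e_d$.  By Lemma~\ref{lem:barrier},
$\frac12\le\lambda_0\le\sqrt{d+1}$.

Since $y_0\in A_s$, we have $\ip{e_d}{y-y_0}\ge0$.  So \eqref{eq:lowerF} gives
$\omega(|y-y_0|)\le\eps^2$, and hence $|y-y_0|\le2\eps$.  By \eqref{eq:dikin},
$D^2F\le(1+7\eps)I$ within distance $3\eps$ of $y_0$.  Consequently
$\lambda_0/2\le\lambda_1\le2\lambda_0$, and
\begin{equation}\label{eq:taylor}
  F(y+v)\le s+\lambda_1v_d+\tfrac12(1+7\eps)|v|^2\qquad(|v|\le\eps).
\end{equation}
Put $\beta=b_j\delta$.  Let $\mathcal N$ be the set of directions of the vectors
$(q',1)$ with $|q'|\le\eps\sqrt\beta/\lambda_0$.

\emph{Case 1: $\mathcal N\not\subset B_j$.}  Then there is a good point
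$y'=y_0+o(1)$ with $\nabla F(y')=(\lambda_0+o(1))(q',1)$ for some such $q'$.  Its
vector $v$ satisfies $|v|^2\le(1+o(1))\beta$ and
\[
  \lambda_0|v_d|\le\lambda_0|\ip{(q',1)}v|+\lambda_0|q'|\,|v|\le3\eps\beta.
\]
By \eqref{eq:taylor}, $F(y\pm v)\le s+k$.  Thus $x\pm v\in A_{s+k}+L$.

\emph{Case 2: $\mathcal N\subset B_j$.}  Put
\[
  \zeta=\eps^2\beta/256,\qquad W=A_{s+\zeta}+L,\qquad C=(W-x)^\circ.
\]
We show that $C$ has small volume.  By \eqref{eq:taylor}, $W-x$ contains every
$v$ with $|v|\le\sqrt\zeta/2$ and $\lambda_1v_d\le\zeta/2$.  So for large $n$,
each $q=(q',q_d)\in C$ satisfies
\begin{equation}\label{eq:box}
  |q'|\le\frac2{\sqrt\zeta},\qquad
  -\frac2{\sqrt\zeta}\le q_d\le\frac{2\lambda_1}\zeta.
\end{equation}
In particular $|q|\le6\lambda_0/\zeta$, so the function $g=h_{W-x}$ is at least
$\zeta/(6\lambda_0)$ on the unit sphere.  On the other hand, $h_{L-\ell}(e_d)=0$,
and the convexity of $F$ gives $g(e_d)\le\zeta/\lambda_1$.  Hence
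$a=(\lambda_1/\zeta)e_d$ belongs to $C$.

Let $c$ be the point given by Proposition~\ref{prop:polar} for $C$.  Put
$C'=\frac13(a+c+C)$, a subset of $C$, and let $D\subset S^{d-1}$ be the set of
directions of its points.  For $q\in C'$ and large $n$, \eqref{eq:box} gives
$q_d\ge\lambda_1/(4\zeta)$, and therefore
$|q'|/q_d\le16\sqrt\zeta/\lambda_0$.  So $D\subset\mathcal N$.  The density of
$S_j$ at $e_d$ is the reciprocal Gauss curvature $\lambda_0^{d-1}$.  By
\eqref{eq:L},
\[
  dS_W\ge dS_L\ge\tfrac12\Theta^d\lambda_0^{d-1}\,du\qquad\text{on }D.
\]
Polar coordinates give $\frac1d\int_Dg^{-d}\,du\ge\Vol(C')=3^{-d}\Vol(C)$.  Thus
\begin{equation}\label{eq:cone-lower}
  \frac1d\int_Dg\,dS_W\ge
  \frac12\Theta^d\lambda_0^{d-1}\Bigl(\frac\zeta{6\lambda_0}\Bigr)^{d+1}3^{-d}\Vol(C).
\end{equation}

Now let $x+w\in\partial W$ have an outer normal in $D$.  Then
$\ip{a+c+c'}w\ge0$ for some $c'\in C$, while $\ip qw\le1$ for every $q\in C$.  It
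follows that $\ip cw\ge-2$, and so $w\in3(C-c)^\circ$.  The left side of
\eqref{eq:cone-lower} is the volume filled by the segments $[0,w]$.  It is
therefore at most $3^d\kappa_d^2/\Vol(C)$.  Comparing the two bounds, we obtain
\[
  \Vol(C)\le C_2^d\,\lambda_0\kappa_d\,\Theta^{-d/2}\zeta^{-(d+1)/2},
\]
where $C_2$, like $C_3$ below, is an absolute constant.
Proposition~\ref{prop:polar}, \eqref{eq:stirling}, and
$\lambda_0\le\sqrt{d+1}$ now give
\[
  \Vol((C-C)^\circ)\ge C_3^{-d}\,\eps^{d+1}\Theta^{d/2}\,n^{-d}e^{s_j}.
\]
With $C_1=\max(1,4C_3^2)$, this exceeds $2^d$ times the covolume.  By Minkowski's
theorem, $(C-C)^\circ$ contains a nonzero lattice vector $v$.  Since $0\in C$, we
have $(C-C)^\circ\subset C^\circ=W-x$.  Hence $x\pm v\in W\subset A_{s+k}+L$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $X=(1+\eps)K\cap\Lambda$.  For all large $n$,
\[
  (K_t+L)\cap\Lambda\subset X_i
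  \qquad\text{whenever}\qquad
  \eps^2T+(1+22\eps)i\delta\le t\le(1-\eps)T.
\]
\end{theorem}

\begin{proof}
Put $t_i=\eps^2T+(1+22\eps)i\delta$, and define $\sigma_i$ by
$\vartheta(\sigma_i)=t_i$.  Then $\sigma_0\le s_J$.  For large $d$ we also have
$\sigma_i\ge F_*+1$ as long as $t_i\le(1-\eps)T$.  In this range we prove
$(A_{\sigma_i}+L)\cap\Lambda\subset X_i$ by induction.  The case $i=0$ holds
because $L\subset\eps K$.  For the inductive step, note that
\begin{equation}\label{eq:gap}
  \sigma_i-\sigma_{i+1}=\frac{d+1}2\log\frac{t_{i+1}}{t_i}
  \ge\frac{1+22\eps}2\,b(\sigma_{i+1})\delta.
\end{equation}
Let $x\in(A_{\sigma_{i+1}}+L)\cap\Lambda$, and let $s$ be the least level with
$x\in A_s+L$.  If $s<s_0$, then $x\pm e_1/n\in A_{F_*+1}+L$ for large $n$.
Otherwise $x\in\partial(A_s+L)$, and Lemma~\ref{lem:step} applies for some $j$
with $s_j\le s\le\sigma_{i+1}$.  By \eqref{eq:gap}, its increment $k$ is at most
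$\sigma_i-\sigma_{i+1}$.  In both cases $x$ and two points $x\pm v$ lie in
$(A_{\sigma_i}+L)\cap\Lambda$.  By \eqref{eq:midpoint}, $x\in X_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:body}]
We use Theorems~\ref{thm:upper} and~\ref{thm:lower} with $\eps'=\eps/100$ in
place of $\eps$.

Contract $X$ towards $x_*$ by the factor $1/(1+\theta)$, where
$0<\theta\le\eps'$.  The image lies in a fixed set $A_{s_1}$ and in a translate
of $((1+\theta)n)^{-1}\Z^d$.  Theorem~\ref{thm:upper} with $s=F_*$ gives the
upper bound on $\tau(X)$.  With $\vartheta(s)=(1-\eps/2)t$, it shows that the
image of $X_i$ lies in $K_{(1-\eps/2)t}$.  This set is compact and lies in the
interior of $K_{(1-\eps)t}$.  So $X_i\subset K_{(1-\eps)t}$ if $\theta$ was
chosen small enough.

Next, $(1+\eps')X$ is the set in Theorem~\ref{thm:lower}, with parameter
$n/(1+\eps')$.  Every translate of $K_{(1-\eps')T}$ contains a lattice point when
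$n$ is large, which gives the lower bound on $\tau(X)$.  If $(1+\eps)t\le T$,
apply the same theorem with $(1+\eps/2)t$ in place of $t$.  It shows that $X_i$
contains the points of $n^{-1}\Z^d$ in a translate of
$(1+\eps')^{-1}K_{(1+\eps/2)t}$, and hence those in a translate of
$(1-\eps)K_{(1+\eps)t}$.  If $(1+\eps)t>T$, the latter set is empty.  The last
assertion is part of Lemma~\ref{lem:barrier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The grid $[n]^d$ is an affine image of $[0,1]^d\cap(n-1)^{-1}\Z^d$.  Put
\[
  F(x)=\sum_{j=1}^d\phi(x_j),\qquad\phi(t)=-\log\frac{\sin\pi t}\pi.
\]
Then $\phi''=e^{2\phi}$, $(\phi')^2\le\phi''$, and $\phi'''=2\phi'\phi''$.  So
$F$ is a Cheng--Yau barrier for the unit cube.  Its minimum is $d\log\pi$, and
$T=2\pi e\cdot\pi^{-2d/(d+1)}$ tends to $2e/\pi$.  Apply
Theorem~\ref{thm:body}.
\end{proof}

\section{Bounds uniform in the dimension}\label{sec:uniform}

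We prove Theorem~\ref{thm:uniform}.  Since $\tau([n])=\lceil n/2\rceil$, assume
$d\ge2$.  For $n\le2^d$, write
\[
  l=\log_2n,\qquad g=\log_2(2d/l)\ge1,\qquad k_0=l/g\le d.
\]

\begin{proof}[Proof of the upper bound]
Center the grid at the origin.  Apply Lemma~\ref{lem:tilt} in every round, with
$\Psi=|x|^2/2$, $O=\R^d$, and $z$ Gaussian with covariance $n^2I$.  The expected
maximum of $G_z$ is at most $dn^2$ initially, and it is nonnegative on every
nonempty set.  Hence
\begin{equation}\label{eq:criterion}
  \tau([n]^d)\le1+\frac{2dn^2}k
  \qquad\text{provided that}\qquad
  2k\sum_{v\in\Z^d,\ 0<|v|^2<2k}\frac1{|v|}\le n.
\end{equation}

Let $n\le2^d$, $m=\lfloor k_0/10\rfloor$, and $2k=m+1$.  If $m=0$, the sum is
empty.  Otherwise its vectors have $\ell_1$-norm at most $m$, so there are at
most $\binom{2d+m}m\le(3ed/m)^m$ of them.  The condition in
\eqref{eq:criterion} then holds, because $(m+1)(3ed/m)^m\le(17d/m)^m$ and
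\[
  m\log_2\frac{17d}m\le\frac{k_0}{10}\log_2\frac{170d}{k_0}
  =\frac l{10g}\bigl(\log_285+g+\log_2g\bigr)\le l.
\]
This gives the first case of the theorem.  The value of $k$ used for $n=2^d$ is
at least $d/20$ and remains admissible for larger $n$.  It gives the second case
for $n\le14^{d+1}$.

For $n>14^{d+1}$, put $\rho=n^{1/(d+1)}/14$ and $2k=d\rho^2$.  For $r\ge1$, a
ball of radius $r\sqrt d$ contains at most
$\kappa_d((r+\frac12)\sqrt d)^d\le(7r)^d$ integer points.  Summing over dyadic
shells bounds the sum in \eqref{eq:criterion} by $5\cdot7^d\rho^{d-1}$.  The
condition holds because $5d\,7^d\le14^{d+1}$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $q=\lfloor(n-1)/2\rfloor\ge n/4$ and $X=\{-q,\ldots,q\}^d$.  Suppose that
$\Psi(0)=0$, and that for every $x\in X$ with $\Psi(x)\le H$ there is $v\ne0$
with $x\pm v\in X$ and $\Psi(x\pm v)\le\Psi(x)+k$.  By \eqref{eq:midpoint} and
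induction, $X_i$ contains every point of $X$ with $\Psi\le H-ik$.  Therefore
\begin{equation}\label{eq:Hk}
  \tau([n]^d)\ge\tau(X)\ge H/k.
\end{equation}

First take $Q=q+1$, $\Psi(x)=-\sum\log(1-x_j^2/Q^2)$, and $H=d$.  Put
$\theta=6Q^{-d/(d+1)}$, and suppose $\theta\le1/2$.  If $\Psi(x)\le d$, the
numbers $a_j=Q-|x_j|$ have product at least $(Q/2e)^d$.  So the box
$\prod[0,\theta a_j]$ has more than $(\theta Q/2e)^d\ge2/\theta$ integer points.
Since $|\partial_j\Psi(x)|\le1/a_j$, the values of $\ip{\nabla\Psi(x)}\cdot$ on
this box lie in an interval of length $d\theta$.  By the pigeonhole principle,
there is an integer vector $v\ne0$ with $|v_j|\le\theta a_j$ and
$|\ip{\nabla\Psi(x)}v|\le d\theta^2$.  Then $x\pm v\in X$.  The inequality
$-\log(1-t)\le t+t^2$, valid for $|t|\le1/2$, gives
$\Psi(x\pm v)\le\Psi(x)+3d\theta^2$.  By \eqref{eq:Hk},
$\tau\ge1/(4\theta^2)$, and this is trivially true if $\theta>1/2$.  So
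$\tau([n]^d)\ge cn^{2d/(d+1)}$ for all $n$ and $d$, with $c$ absolute.

This also settles the case $n\le2^d$, $g<8$, in which $k_0\ge d/1024$.  Suppose
now that $n\le2^d$ and $g\ge8$.  Put $m=\lceil4k_0\rceil\le5l$.  Then
$d/(4m)\ge2^g/40\ge2^{g/4}$, so $(d/4m)^m\ge n$.  Take $\Psi=|x|^2$ and
$H=dq^2/2$.  If $\Psi(x)\le H$, at least $d/2$ indices have $|x_j|<q$.  Among
these there are at least $(d/2m)^m>mn$ subsets of size $m$, while the sum of the
$x_j$ over such a subset takes at most $mn$ values.  Two subsets therefore have
equal sums.  The difference $v$ of their indicator vectors satisfies
$x\pm v\in X$ and $\Psi(x\pm v)\le\Psi(x)+2m$.  By \eqref{eq:Hk},
$\tau\ge dq^2/(4m)$, as required.
\end{proof}

\section{Random points}\label{sec:random}

Let $X$ consist of $N$ independent uniform points in the unit ball, where
$d\ge2$.  By \cite[Corollary~1.3 and Section~1.5]{CS}, the round in which
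$x\in X$ is removed is almost surely
\begin{equation}\label{eq:CS}
  \bigl(\gamma_d(1-|x|^{2d/(d+1)})+o(1)\bigr)N^{2/(d+1)},
\end{equation}
uniformly in $x$.  We also use two classical facts.  By Groemer's theorem
\cite{Groemer} and Efron's identity, the expected number of vertices of the hull
of $N$ uniform points in a convex body is largest for the ball.  For the ball,
Wieacker's formula (see \cite{Schutt}) says that this number is asymptotic to
$c_dN^{(d-1)/(d+1)}$, where
\[
  c_d=\frac{d(d^2+d+2)(d^2+1)}{2(d+3)(d+1)!}\,
  \Gamma\Bigl(\frac{d^2+1}{d+1}\Bigr)
  \Bigl(\frac{(d+1)\kappa_d}{\kappa_{d-1}}\Bigr)^{2/(d+1)}.
\]
Stirling's formula gives $c_d=\frac d2(1+O(\log d/d))$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Given the layers removed so far, the remaining points are independent and uniform
in the hull of the last one.  So each round removes at most
$(c_d+o(1))N^{(d-1)/(d+1)}$ points in expectation.  By \eqref{eq:CS}, the
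proportion removed in $tN^{2/(d+1)}$ rounds tends to
$1-(1-t/\gamma_d)^{(d+1)/2}$.  This is therefore at most $c_dt$.  Letting
$t\downarrow0$ gives $\gamma_d\ge(d+1)/(2c_d)$.

For the other direction we count chains, in the spirit of Dalal \cite{Dalal}.
Let $0<t<\gamma_d(1-2^{-2d/(d+1)})$ and $m=\lfloor tN^{2/(d+1)}\rfloor$.  By
\eqref{eq:CS}, with probability tending to $1$ there is $x_0\in X_m$ with
$|x_0|\ge1/2$.  For $j<m$, a point $x_j\in X_{m-j}$ is not a vertex of
$\conv X_{m-j-1}$.  So we can choose $x_{j+1}\ne x_j$ in $X_{m-j-1}$ with
$\ip{x_j}{x_{j+1}-x_j}\ge0$.  The norms increase strictly along this chain, and
$|x_m|^2-|x_0|^2\le3/4$.  For $|x|\ge1/2$ and $\theta>0$,
\[
  \int_{\ip xv\ge0}e^{-\theta(|x+v|^2-|x|^2)}\,dv
  \le\frac1\theta\Bigl(\frac\pi\theta\Bigr)^{(d-1)/2}.
\]
The expected number of such chains is therefore at most
\[
  Ne^{3\theta/4}\Bigl(\frac N{\kappa_d}\Bigl(\frac\pi\theta\Bigr)^{(d+1)/2}\Bigr)^m.
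\]
For $\theta=\pi e(N/\kappa_d)^{2/(d+1)}$, this equals
$N\exp(3\theta/4-m(d+1)/2)$.  It cannot tend to zero, so
\[
  \gamma_d\bigl(1-2^{-2d/(d+1)}\bigr)\le\frac34\cdot\frac{2\pi e}{d+1}\,\kappa_d^{-2/(d+1)}.
\]
By \eqref{eq:stirling}, $\kappa_d^{2/(d+1)}=(1+O(1/d))\,2\pi e/d$.  Hence
$\gamma_d\le1+O(1/d)$, and the formula for $\alpha_d$ follows as well.
\end{proof}

\end{document}
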